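\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Dt}{\Delta_{\rm tan}}

\begin{document}
\title{Generic uniqueness of a structured matrix factorization in the underdetermined case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the separation of $R$ sources from $K<R$ unknown linear mixtures of length $N$, where the sources follow an arbitrary algebraic model with $l$ parameters. For $K\geq R$ the trisecant lemma gives a uniqueness bound that is valid for every model. For $K<R$ the answer depends on the model. We show that it is governed by counting parameters on the linear sections of the model that pass through the sources. If the count fails on one section, then there are infinitely many solutions. If it holds strictly on all of them and $K\geq l^4$, then the solution is generically unique. For $K\geq l^3$ the same count gives the dimensions of the Grassmann secant varieties of an arbitrary variety, a problem that goes back to Terracini. For every $K\geq2$, a tangential form of the count determines the largest number of separable sources to within $(l+1)/2$. For exponential polynomials and proper rational functions we obtain the explicit threshold $KN/(K+l-1)$, to within one source, for every $K\geq 2$.
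\end{abstract}

\section{Introduction}
\subsection{Blind source separation and uniqueness}
In blind source separation one observes a $K\times N$ matrix $\mathbf Y=\mathbf A\mathbf B^T$ and looks for the $R$ sources in the columns of $\mathbf B$. Domanov and De Lathauwer \cite{DD} showed that, if the sources are generic members of a known family with $l$ parameters (scale included), then $R\leq N-l$ of them can be separated. Their proof requires $\mathbf A$ to have full column rank. The row space of $\mathbf Y$ is then the span of the sources, and by the trisecant lemma this span contains no other member of the family.

If $K<R$, the span of the sources is not observed and this argument is not available. Comparing unknowns with observations gives the necessary condition
\begin{equation}\label{eq:count}
R(K+l-1)\leq KN.
\end{equation}
Terracini \cite{Ter} already knew that this count can be misleading. Its failure is now called Grassmann defectivity, or equivalently secant defectivity of the product of a variety with $\mathbb P^{K-1}$ \cite{DF,BBCC}. It does not occur for curves \cite{CCcurves}; a related result in array processing is \cite{WZ}. It has been classified for $K=2$ for surfaces \cite{CCsurf} and, when also $R=3$, for threefolds \cite{CCools}. For an arbitrary model, the uniqueness condition of \cite{BBCC} requires $Rl<N$, which is far from \eqref{eq:count} when $K$ is large. For models with a large symmetry group, \cite{BC} gives bounds within an additive error of the parameter count.

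In this paper we identify the obstruction for an arbitrary model. The count \eqref{eq:count} has to be made on every linear section of the model through the sources. Once $K$ exceeds a bound that depends only on $l$, nothing else can make the number of solutions infinite, and strict inequalities imply uniqueness.

\subsection{Notation}
We identify $ab^T$ with $a\otimes b$ and write $C=\CC^K$. The dimension of a variety $Z$ at a point $b$ is $\dim_bZ$. A property is generic if it holds outside a proper algebraic subset. Factorizations are counted as unordered sets of rank-$1$ terms.

\subsection{Statement of the problem and organization of the paper}
{\em The factorization.} A source model is an irreducible closed cone $V\subset\CC^N$ of dimension $l\geq2$ that spans $\CC^N$. We consider
\begin{equation}\label{eq:fact}
\mathbf Y=\sum_{i=1}^Ra_i\otimes b_i,\qquad a_i\in\CC^K,\quad b_i\in V,
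\end{equation}
with generic $a_i$ and $b_i$. Let $\Sigma$ be the closure of the set of all matrices \eqref{eq:fact}. For $K\leq R$, the variety of $K$-dimensional subspaces that lie in the span of $R$ points of $V$ (the Grassmann secant variety) has dimension $\dim\Sigma-K^2$ \cite{BBCC}.

The models of \cite{DD} have columns $\mathbf r(\mathbf f(\zeta))$, with $\mathbf r$ rational and $\mathbf f$ a meromorphic map whose Jacobian determinant is not identically zero. For these, $V$ is the closure of the set of multiples of values of $\mathbf r$. A proper algebraic subset pulls back to a set of measure zero. Our uniqueness statements therefore hold for almost all real or complex parameters. The statements on non-uniqueness refer to complex parameters.

{\em The count on a linear section.} Let $T_i$ be the tangent space of $V$ at $b_i$ and let $P=\operatorname{span}\{b_1,\dots,b_R\}$. For a subspace $L$ with $P\subseteq L\subseteq\CC^N$ we define
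\begin{align*}
\Delta(L)&=K\dim L-\sum_{i=1}^R\big(K-1+\dim_{b_i}(V\cap L)\big),\\
\Dt(L)&=K\dim L-\sum_{i=1}^R\big(K-1+\dim(T_i\cap L)\big)\leq\Delta(L).
\end{align*}
Thus $\Delta(L)$ is the number of observations minus the number of unknowns when the sources are required to lie in $L$. Condition \eqref{eq:count} is $\Delta(\CC^N)\geq0$. The subspace $L$ may depend on the sources.

{\em Linearization.} Assume $R\leq N-l$. Then $T_i\cap P=\CC b_i$, because the other $R-1$ generic sources are linearly independent modulo $T_i$. Put
\begin{equation}\label{eq:W}
H=\CC^N/P,\quad U_i=(T_i+P)/P,\quad W=\sum_{i=1}^Ra_i\otimes U_i\subseteq C\otimes H.
\end{equation}
Here $\dim H=N-R$ and $\dim U_i=l-1$. The tangent space of $\Sigma$ at $\mathbf Y$ is $\sum(C\otimes b_i+a_i\otimes T_i)$, which is the preimage of $W$. Reducing $W$ modulo $C\otimes L/P$, we obtain, for every $L$,
\begin{equation}\label{eq:upper}
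\dim\Sigma=KR+\dim W\leq R(K+l-1)+\Dt(L).
\end{equation}

{\em Organization.} Section \ref{sec:main} states the general results, which are proved in Appendix \ref{app:A}. Section \ref{sec:appl} treats exponential polynomials and rational functions, using a lemma proved in Appendix \ref{app:B}.

\section{Main result}\label{sec:main}
\begin{theorem}\label{th:main}
Let $V$ be any source model, let $K<R\leq N-l$, and let $b_1,\dots,b_R\in V$ be generic.
\begin{enumerate}
\item If $K\geq l^3$, then
\[
\dim\Sigma=R(K+l-1)+\min_{L\supseteq P}\Delta(L).
\]
In particular, \eqref{eq:fact} generically has finitely many solutions if and only if $\Delta(L)\geq0$ for all $L\supseteq P$.
\item If $K\geq l^4$, and $\Delta(L)>0$ for every $L\supseteq P$ such that $V\cap L$ has dimension at least $2$ at each $b_i$, then \eqref{eq:fact} is generically unique.
\end{enumerate}
\end{theorem}

For fewer sensors the count remains decisive up to a bounded margin.

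\begin{theorem}\label{th:allK}
Let $V$ be any source model, let $K\geq2$ and $l\leq R\leq N-l$, and let $b_1,\dots,b_R\in V$ be generic.
\begin{enumerate}
\item If $\Dt(L)<0$ for some $L\supseteq P$, then \eqref{eq:fact} has infinitely many solutions.
\item If $\Dt(L)>\binom e2$ whenever $L\supseteq P$ and $\dim(T_i\cap L)=e+1\geq2$ for all $i$, then \eqref{eq:fact} is generically unique.
\item If $\Dt(L)\geq0$ for all $L\supseteq P$, then the factorization with $R-\lfloor(l+1)/2\rfloor$ terms is generically unique.
\end{enumerate}
\end{theorem}

We add some remarks on the assumptions and the proofs.

$\bullet$ The bounds on $K$ do not involve $N$, $R$ or the degree of $V$. The assumption $R\leq N-l$ follows from $K<R$ and $\Delta(\CC^N)>0$.

$\bullet$ {\em Proper sections are needed.} Take two recordings of length $M$ with a common pole, $b=(\theta_1z^t,\theta_2z^t)_{t=0}^{M-1}$, so that $N=2M$ and $l=3$. Let $R=2\alpha+1$. By rational interpolation there are polynomials $g_1,g_2$ of degree at most $\alpha$ such that all sources lie on the cone over the curve $(g_1(z)z^t,g_2(z)z^t)_t$. This curve spans a space $L$ of dimension at most $\alpha+M$. Write $N-R=2k+1$. If $Kk<R<K(k+\frac12)$, then \eqref{eq:count} is strict, but $\Delta(L)<0$. Similar defects of Segre--Veronese varieties appear in \cite{AB}.

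$\bullet$ {\em Some lower bound on $K$ is needed in Theorem \ref{th:main}.} Let $V$ consist of the symmetric $4\times4$ matrices of rank at most $1$, with $K=3$ and $R=5$. The group $S_5$ permutes five generic points of $\mathbb P^3$ linearly and acts irreducibly on $H$. The largest minimizer of $\Dt$ is unique (Appendix \ref{app:A}), so it is $P$ or $\CC^{10}$. Hence $\min\Delta=0$, and the formula would give $\dim\Sigma=30$. By a theorem of Toeplitz, $\dim\Sigma<30$ \cite{Ott}.

$\bullet$ Theorem \ref{th:main} does not decide uniqueness on the boundary, where all counts hold and a nontrivial one is an equality. We do not claim that the exponents $3$ and $4$ are optimal.

$\bullet$ Several ideas are borrowed. Lemma \ref{lem:stat} adapts the stationarity argument of \AA dlandsvik \cite{Adl}, Nenashev \cite{Nen}, and Blomenhofer and Casarotti \cite{BC}; here the symmetric group of the sources replaces a group acting on $V$. A minimum over subspaces as in \eqref{eq:upper} is known to give the rank after all dimensions are multiplied by a large factor \cite{CB,IQS,DM}. No such blow-up is allowed in our problem. Lemma \ref{lem:div} plays the role of the regularity lemma of \cite{IQS}, and the descending chain in Lemma \ref{lem:rank} resembles the Wong sequences used there. Lemma \ref{lem:crit} is a variant of the contact locus criterion \cite{CCweak,CO}. Lemma \ref{lem:int} follows the pattern of the Grauert--M\"ulich theorem.

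\section{An application in deterministic signal separation}\label{sec:appl}
\subsection{Context and contribution}
Two source models are studied in detail in \cite{DD}. Both are sampled at $t=1,\dots,N$:
\begin{align}
s(t)&=\sum_{f=1}^Fc_f(t)z_f^t,&&\deg c_f\leq d_f,&&l=\sum_{f=1}^F(d_f+2),\label{eq:exp}\\
s(t)&=c(t)/Q(t),&&\deg c\leq p,\ \deg Q\leq q,&&l=p+q+1.\label{eq:rat}
\end{align}
For $K<R$, the bounds quoted in \cite{DD} come from Hankel and L\"owner matrices \cite{DL,DVD}. They allow about $N/(2\sum(d_f+1))$ and $N/(2\max(p,q))$ sources, regardless of $K$. We show that the threshold is $KN/(K+l-1)$, which tends to $N$ as $K$ grows.

In \eqref{eq:rat} we assume $p<q$. If $p\geq q$ and $K<R$, one can add constants $\theta_i$ with $\sum\theta_ia_i=0$ to the sources, so the factorization is never unique.

\subsection{Separation of exponential polynomials and of proper rational functions}
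\begin{theorem}\label{th:appl}
Let the sources be of the form \eqref{eq:exp}, or of the form \eqref{eq:rat} with $p<q$. Let $2\leq K<R$ and $N\geq l$.
\begin{enumerate}
\item If $R(K+l-1)>KN$, then \eqref{eq:fact} generically has infinitely many solutions.
\item If $R(K+l-1)\leq KN-(l-1)$, then \eqref{eq:fact} is generically unique.
\item If $K\geq l^4$, then $R(K+l-1)<KN$ suffices for generic uniqueness.
\end{enumerate}
\end{theorem}

Statements 1 and 2 leave at most one value of $R$ undecided. For instance, take sums of two exponentials, $K=10$ and $N=100$. Then $76$ sources can be separated and $77$ cannot. The Hankel bound gives $25$.

\begin{lemma}\label{lem:coord}
Consider a model from Theorem \ref{th:appl} with $R\leq N-l$. Put $n=l-1$ and $h=N-R$.
\begin{enumerate}
\item If $k\leq s\leq R$ and $sn\leq kh$, then $\sum_{i\leq s}a_i\otimes U_i$ is a direct sum for generic $a_i\in\CC^k$.
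\item If $2\leq K<R$ and $(R+1)n\leq Kh$, then $a'\otimes U_1+\sum_{i\leq R}a_i\otimes U_i$ is a direct sum for generic $a',a_i\in\CC^K$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app:B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:appl}]
Statement 1 is the count \eqref{eq:count}. In the other two cases $Kh>Rn$, so $h>n$ and $R\leq N-l$. Statement 2 follows from part 2 of Lemma \ref{lem:coord} and from Lemma \ref{lem:crit} below.

For statement 3, apply part 1 of Lemma \ref{lem:coord} with $k=n$ and $s=\min(h,R)$. For any subspace $L/P\subseteq H$ of dimension $m>0$, any $s$ of the numbers $\dim(U_i\cap L/P)$ then add up to at most $nm$. Averaging gives $\Delta(L)\geq\Dt(L)\geq m(K-Rn/s)>0$, and Theorem \ref{th:main} applies.
\end{proof}

\section{Conclusion}
For an arbitrary source model and $K\geq l^4$ sensors, generic uniqueness in the underdetermined case is decided by counting parameters on linear sections, apart from the case of equality. For every $K\geq2$ the tangential count locates the threshold up to a bounded number of sources. The equality case and the smallest admissible $K$ remain open.

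\appendices
\section{Proof of Theorems \ref{th:main} and \ref{th:allK}}\label{app:A}
\subsection{A criterion for uniqueness}
We use two classical facts. By the trisecant lemma, if $R\leq N-l$ then $P\cap V$ consists of the lines $\CC b_i$ \cite{CCweak,DD}. The closure of a generic fiber of the Gauss map of a complex projective variety is a linear space \cite{GH}.

\begin{lemma}\label{lem:crit}
Let $R\leq N-l$. Suppose that for generic data the sum \eqref{eq:W} is direct, and that no nonzero $u\in U_i$ satisfies $C\otimes u\subseteq W$. Then \eqref{eq:fact} is generically unique.
\end{lemma}
\begin{proof}
The map that adds $R$ structured rank-$1$ terms is generically finite onto $\Sigma$. Hence every factorization of a generic $\mathbf Y$ is generic. At each of them the image of the differential is the tangent space $\mathcal T$ of $\Sigma$ at $\mathbf Y$.

Put $M=\{w:\ C\otimes w\subseteq\mathcal T\}$. By assumption $M\cap T_i=\CC b_i$, so $\CC b_i$ is an isolated line of $V\cap M$. Let $\Pi$ be the linear space that is the closure of the Gauss fiber through $\mathbf Y$. A point of $\Pi$ near $\mathbf Y$ has a factorization near \eqref{eq:fact}. Its sources lie in $V\cap M$, so they are multiples of the $b_i$. Thus $\Pi\subseteq C\otimes P$.

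Let $\mathbf Y=\sum a_i'\otimes b_i'$ be any factorization. Rescaling its terms does not change the image of the differential, so $\Pi$ contains every $a_i'\otimes b_i'$. Hence $b_i'\in P$. By the trisecant lemma the linearly independent vectors $b_i'$ are the $b_i$, up to order and scale. This determines the terms.
\end{proof}

\subsection{Configurations and stationary intersections}
Let $\FF$ be an algebraically closed field of characteristic $0$. A {\em configuration} consists of an $\FF$-space $H$ of dimension $h$, subspaces $U_1,\dots,U_R$ of dimension $n$, and a group $G$ of semilinear bijections of $H$ with a surjection $G\to S_R$ such that $gU_i=U_{g(i)}$.

A $G$-invariant subspace $L$ has a {\em type} $(m,e)$, where $m=\dim L$ and $e=\dim(L\cap U_i)$ for all $i$. Both $L$ and $H/L$ are again configurations. A configuration with $n\geq1$ is {\em stable} if $mn>eh$ for every invariant $L\neq0,H$. On passing to a larger algebraically closed field we replace $G$ by the group of all extensions of its elements. Invariant subspaces are then still defined over $\FF$, so stability is preserved.

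The spaces in \eqref{eq:W} form a configuration with $n=l-1$ and $h=N-R$. Here $\FF$ is the algebraic closure of $\CC(V^R)$, and $G$ consists of its $\CC$-automorphisms that permute the $b_i$. Invariant subspaces are rational functions of $(b_1,\dots,b_R)$.

For real $x$ and any subspace $L\subseteq H$ put
\[
\varphi_x(L)=x\dim L-\sum_i\dim(L\cap U_i).
\]
Then $\varphi_K(L/P)=\Dt(L)$. The function $\varphi_x$ is submodular, so its minimizers are closed under sums and intersections. The largest minimizer is therefore unique, and hence invariant.

Let $a_i,a_i'\in C$ be vectors whose entries are independent indeterminates, where $C$ now denotes a $K$-dimensional space over the extended field. Define
\[
X_i=a_i\otimes U_i,\qquad X_{R+i}=a_i'\otimes U_i\qquad(1\leq i\leq R),
\]
\[
\delta_r=\dim\big(X_{r+1}\cap(X_1+\dots+X_r)\big)\qquad(0\leq r<2R).
\]
By symmetry, $0=\delta_0\leq\delta_1\leq\dots\leq n$.

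\begin{lemma}\label{lem:stat}
Let $K\geq2$, $R>n$ and $\delta_R\geq1$. There is a smallest $p\neq R-1$ with $\delta_p=\delta_{p+1}=:e\geq1$. Moreover, there is an invariant subspace $L$ of type $(m,e)$ such that $C\otimes L\subseteq X_1+\dots+X_p$ and
\begin{equation}\label{eq:stat}
Km=\sum_{r<p}(e-\delta_r),\qquad p(n-e)\leq K(h-m).
\end{equation}
\end{lemma}
\begin{proof}
The $R>n$ numbers $\delta_R,\dots,\delta_{2R-1}$ lie in $[1,n]$, so $p$ exists. If $p\leq R-2$, put $t=p$, $v_i=a_i$ and $Z=0$. If $p\geq R$, put $t=p-R$, $v_i=a_i'$ and $Z=W$. In both cases $t\leq R-2$. For $j\notin J\subset\{1,\dots,R\}$ let
\[
Z_J=Z+\sum_{i\in J}v_i\otimes U_i,\qquad E_j(J)=\{u\in U_j:\ v_j\otimes u\in Z_J\}.
\]
The space $E_j(J)$ increases with $J$ and has dimension $e$ for $|J|=t$ and for $|J|=t+1$. Exchanging one index at a time shows that it is the same space $E_j$ for all these $J$.

We claim that $E_j$ is defined over $\FF$. Let $i\neq j$. Choosing $|J|=t$ with $i\notin J$ shows that $E_j$ does not involve $v_i$. If $p\geq R$, choosing $|J|=t+1$ with $i\in J$ shows that $E_j$ is unchanged when $a_i$ and $a_i'$ are swapped, so it does not involve $a_i$ either. Thus $E_j$ depends only on $(a_j,a_j')$. It is unchanged when all vectors are transformed by $GL_K$, and independent pairs form one orbit. This proves the claim.

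Put $L=\sum_jE_j$, which is invariant, and fix $J$ with $|J|=t$. If $j\notin J$, then $Z_J$ does not involve $v_j$, so $C\otimes E_j\subseteq Z_J$. If $j\in J$, then $C\otimes E_j\subseteq Z_{(J\setminus j)\cup i}\subseteq Z_{J\cup i}$ for every $i\notin J$. For distinct $i,i'\notin J$ we have
\[
Z_{J\cup i}\cap Z_{J\cup i'}=Z_J+v_{i'}\otimes E_{i'}=Z_J.
\]
Hence $C\otimes L\subseteq Z_J$, and it follows that $L\cap U_j=E_j$.

For the configuration $H/L$ we now have $\delta_p=0$. So the images of $X_1,\dots,X_p$ modulo $C\otimes L$ are independent, of total dimension $p(n-e)$. Comparing with $\dim(X_1+\dots+X_p)=\sum_{r<p}(n-\delta_r)$ gives \eqref{eq:stat}.
\end{proof}

Up to the index $p$, the positive $\delta_r$ increase strictly, except possibly from $r=R-1$ to $r=R$.

\subsection{Divisibility and maximal rank}
\begin{lemma}\label{lem:div}
For $s\leq R$ there are integers $\lambda$ and $\mu$, with $0\leq\mu\leq n$, such that $X_1+\dots+X_s$ has codimension $K\lambda-s\mu$ in $C\otimes H$.
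\end{lemma}
\begin{proof}
Let $w$ be the dimension of the sum. Let $\omega(a)\in\bigwedge^w(C\otimes H)$ be its Pl\"ucker vector, normalized so that its entries are coprime polynomials in $a_1,\dots,a_s$. It is obtained by removing a common factor from a wedge of vectors $a_i\otimes u$. Hence it is homogeneous of degree at most $n$ in each $a_i$. By symmetry this degree is the same number $\mu$ for all $i$.

For $g\in GL_K$, the vectors $\omega(ga)$ and $g\cdot\omega(a)$ are proportional and both have coprime entries. So $\omega(ga)=\chi(g)\,g\cdot\omega(a)$ for a rational character $\chi=\det^k$. Scalar matrices give $s\mu=kK+w$. The codimension is $Kh-w=K(h+k)-s\mu$.
\end{proof}

\begin{lemma}\label{lem:max}
Let the configuration be stable, with $R>n$ and $K\geq\max(2,n^3)$. Then $\dim(X_1+\dots+X_s)=\min(sn,Kh)$ for all $s\leq R$. Moreover, if $\delta_R\geq1$, then $L=H$ and $e=n$ in Lemma \ref{lem:stat}.
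\end{lemma}
\begin{proof}
By \eqref{eq:stat}, $Km(n-e)\leq pe(n-e)\leq Ke(h-m)$. This says $mn\leq eh$, so stability forces $L=H$ and $e=n$.

Let $\kappa=\sum_{r<s}\delta_r$, and let $\varepsilon$ be the codimension of $X_1+\dots+X_s$. Then $sn-\kappa=Kh-\varepsilon$. Suppose that $\kappa$ and $\varepsilon$ are both positive. Then $\delta_R\geq\delta_{s-1}\geq1$. Since $L=H$, we have $\varepsilon=\sum_{r\geq s}(n-\delta_r)$, so $\delta_{s-1}<n$. The values of $\delta_r$ in $[1,n-1]$ are distinct, apart from at most one repetition. Hence $\kappa<n^2$ and $\varepsilon<n^2$. With $\lambda,\mu$ from Lemma \ref{lem:div},
\[
K(\lambda n-\mu h)=(n-\mu)\varepsilon+\mu\kappa.
\]
The right-hand side lies strictly between $0$ and $n^3\leq K$, so it is not a multiple of $K$. This is a contradiction.
\end{proof}

\subsection{From independence to uniqueness}
Consider a stable configuration with $h>n\geq2$ and $R\geq3n^2h$. By Lemma \ref{lem:max} with $K=n^3$, the sum of any $n^2h$ of the spaces $a_i\otimes U_i$ is direct. By averaging, every subspace $L$ and every $J$ with $|J|\geq n^2h$ satisfy
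\begin{equation}\label{eq:semi}
\psi_J(L):=|J|\,\frac nh\dim L-\sum_{j\in J}\dim(L\cap U_j)\geq0.
\end{equation}
We call $L$ {\em $J$-tight} if $h\dim(L\cap U_j)=n\dim L$ for all $j\in J$.

\begin{lemma}\label{lem:tight}
If $L$ is $J$-tight and $|J|\geq n^2h+2n^2$, then there is a projection of $H$ onto $L$ that maps $U_i$ into itself for every $i=1,\dots,R$.
\end{lemma}
\begin{proof}
Let $|I|>n^2h$. If $\psi_I(L')=0$, then \eqref{eq:semi} is an equality for every subset of $I$ of size $n^2h$, so $L'$ is $I$-tight. By submodularity, $I$-tight subspaces are closed under sums and intersections. Their positive dimensions take at most $n$ values.

Let $m_I$ be the least of these values, and let $S_I$ be the sum of the $I$-tight subspaces of dimension $m_I$. Let $A_I$ be the algebra of linear maps of $H$ that preserve $U_j$ for all $j\in I$. For $\theta\in A_I$ we have $\psi_I(\ker\theta)+\psi_I(\operatorname{im}\theta)\leq0$, so $\ker\theta$ is $I$-tight. Hence $\theta$ is determined by its restriction to one $U_j$, and $\dim A_I\leq n^2$.

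The numbers $m_I$, $\dim S_I$ and $\dim A_I$ depend only on $|I|$. When $I$ grows, $A_I$ can only shrink, $m_I$ can only grow, and $S_I$ can only shrink as long as $m_I$ is constant. So the three numbers change fewer than $2n^2$ times in all. Choose $t$ with $n^2h<t\leq n^2h+2n^2$ such that they are the same for $|I|=t$ and $|I|=t+1$.

For $|I|=t$ we then have $S_I=S_{I\cup i}$ and $A_I=A_{I\cup i}$ for all $i$. Thus $S_I$ is independent of $I$. It is invariant and tight, so $S_I=H$ by stability. Take $I\subseteq J$. Since $H$ is a sum of minimal $I$-tight subspaces, adding suitable ones to $L$, one at a time, produces an $I$-tight complement of $L$. By dimension, $U_j$ splits accordingly for $j\in I$. The projection therefore lies in $A_I$, whose elements preserve every $U_i$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let the configuration be stable, with $R>K\geq(n+2)n^3$ and $Kh>Rn$. Then no nonzero $u\in U_i$ satisfies $C\otimes u\subseteq W$.
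\end{lemma}
\begin{proof}
This is clear if $\delta_R=0$, so let $\delta_R\geq1$. By Lemma \ref{lem:max}, the sum $W$ is direct and
\[
1\leq\varepsilon:=Kh-Rn=\sum_{r\geq R}(n-\delta_r)\leq\binom n2.
\]
In particular $h>n\geq2$.

\textup{(i)} We specialize the $a_i$. Write $C=C_0\oplus\dots\oplus C_{n+1}$, with $\dim C_k=n^3$ for $k\geq1$. Then $K_0:=\dim C_0\geq n^3$. Partition the indices into $J_0,\dots,J_{n+1}$, with $|J_k|=n^2h$ for $k\geq1$. Then
\begin{equation}\label{eq:J0}
n|J_0|=K_0h-\varepsilon>0.
\end{equation}
For $i\in J_k$ take $a_i=c_i+d_i$, with $c_i$ generic in $C_k$ and $d_i$ generic in $C_{<k}=C_0\oplus\dots\oplus C_{k-1}$. By Lemma \ref{lem:max}, the sum $\sum_{i\in J_k}c_i\otimes U_i$ is direct, and it equals $C_k\otimes H$ for $k\geq1$. So the specialized sum $W$ is direct. The assertion is an open condition among direct sums. By symmetry it suffices to prove it for these $a_i$ and one index $i$.

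Put
\[
W_k=\sum_{i\in J_0\cup\dots\cup J_k}a_i\otimes U_i,\qquad L_k=\{w\in H:\ C_{\leq k}\otimes w\subseteq W_k\}.
\]
Since $W_k\cap(C_{<k}\otimes H)=W_{k-1}$, we have $L_k\subseteq L_{k-1}$. For $k\leq n$, the number $e_k=\dim(L_k\cap U_i)$ is the same for all $i\in J_{>k}$. We will show that $e_k<e_{k-1}$ whenever $e_{k-1}>0$. Then $e_n=0$, so $L_{n+1}\cap U_i=0$ for $i\in J_{n+1}$, as required.

\textup{(ii)} Suppose that $e_k=e_{k-1}=e>0$ for some $1\leq k\leq n$. For $i\in J_{\geq k}$ let $E_i=L_{k-1}\cap U_i$, and let $S$ be the span of these spaces. The dimension of the span of $t$ of them depends only on $t$. It is concave in $t$ and at most $h$, so any $h$ of them span $S$. Since $E_i\subseteq L_k$ for $i\in J_{n+1}$, we get $S\subseteq L_k$.

For $w\in S$ and $\gamma\in C_k$, write $\gamma\otimes w=\sum_{i\in J_k}c_i\otimes u_i$ with $u_i\in U_i$. Since $\gamma\otimes w\in W_k$, we have $\sum_{i\in J_k}d_i\otimes u_i\in W_{k-1}$. Neither $S$ nor $W_{k-1}$ involves the indeterminates $d_i$ with $i\in J_k$, and we may choose $w$ and $\gamma$ so that the $u_i$ do not involve them either. Hence $C_{<k}\otimes u_i\subseteq W_{k-1}$, that is, $u_i\in E_i$. Therefore
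\[
C_k\otimes S=\bigoplus_{i\in J_k}c_i\otimes E_i,\qquad\text{so}\quad n\dim S=he.
\]
Thus $S$ is $J_{\geq k}$-tight, and $|J_{\geq k}|\geq2n^2h\geq n^2h+2n^2$.

\textup{(iii)} Apply the projection from Lemma \ref{lem:tight} to the inclusion $C_0\otimes S\subseteq W_0$. This gives $K_0\dim S\leq\sum_{i\in J_0}\dim(S\cap U_i)$. Each term on the right is at most $e$, by \eqref{eq:semi} for the index $i$ together with $n^2h-1$ indices from $J_{\geq k}$. Hence $K_0h\leq n|J_0|$, contradicting \eqref{eq:J0}.
\end{proof}

\subsection{From tangent spaces to linear sections}
We return to the configuration \eqref{eq:W}.

\begin{lemma}\label{lem:int}
Let $K\geq l^3$ and $K<R\leq N-l$. Let $L^*\subseteq H$ be the largest minimizer of $\varphi_K$, of type $(m,e)$, and let $\widetilde L\subseteq\CC^N$ be its preimage. Then $\dim_{b_i}(V\cap\widetilde L)=e+1$ for all $i$. In particular, $\Delta(\widetilde L)=\Dt(\widetilde L)$.
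\end{lemma}
\begin{proof}
The dimension is at most $e+1$, and we may assume $L^*\neq0,H$. Define
\[
x_1=\min\frac{R(e-e')}{m-m'}\geq K,\qquad x_2=\max\frac{R(e''-e)}{m''-m}<K,
\]
where $(m',e')$ runs over the types of invariant subspaces $L'\subsetneq L^*$, and $(m'',e'')$ over those of invariant subspaces $L''\supsetneq L^*$. Since largest minimizers are invariant, $L^*$ minimizes $\varphi_{x_1}$ among all its subspaces. Likewise it minimizes $\varphi_{x_2}$ among all subspaces that contain it.

Move only $b_1$, in a direction $\xi\in T_1\cap\widetilde L$. The derivative of $\widetilde L$ is a linear map $\widetilde L\to\CC^N/\widetilde L$. It vanishes on every $b_i$, so it induces a map $D_\xi:L^*\to H/L^*$. For $j\geq2$, the space $T_j$ is fixed and $\dim(T_j\cap\widetilde L)$ is constant. Hence $D_\xi$ maps $E_j=L^*\cap U_j$ into the image of $U_j$.

Suppose that $D_\xi$ has rank $k\geq1$ for generic $\xi$, and put $\rho_j=\dim D_\xi(E_j)$. The two minimality properties, applied to the kernel and the image of $D_\xi$, give
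\[
x_1k\leq e+\sum_{j\geq2}\rho_j,\qquad\sum_{j\geq2}\rho_j\leq x_2k.
\]
Since $x_1>e$, some $\rho_j$ with $j\geq2$ is positive, and by symmetry all of them are. Thus $x_2k\geq R-1$ and $e\geq(x_1/x_2-1)(R-1)$.

Write $x_\nu=Re_\nu/m_\nu$ with positive integers $e_\nu,m_\nu$ as in the definition, so that $e_1+e_2\leq n$ and $m_1\leq Re_1/K$. Then $x_1/x_2-1\geq1/(e_2m_1)\geq4K/(Rn^2)$. This gives $e\geq2K/n^2>n$, which is impossible.

So $D_\xi=0$. By symmetry, the differential of $(b_1,\dots,b_R)\mapsto\widetilde L$ vanishes on $\bigoplus_i(T_i\cap\widetilde L)$. The generic fiber of this map therefore has dimension at least $R(e+1)$. It is contained in $(V\cap\widetilde L)^R$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Call $m/e\in(0,\infty]$ the slope of a nonzero invariant subspace. We build an invariant filtration $0=H_0\subset\dots\subset H_t=H$ by choosing $H_k/H_{k-1}$ in $H/H_{k-1}$ with least slope and, subject to this, least dimension. The slopes of the factors do not decrease. Each factor of finite slope is stable, and in the other factors the subspaces $U_i$ are zero.

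1) Let $H_k$ be the last step whose factor has slope at most $R/K$, with $k=0$ if there is none. By Lemma \ref{lem:max}, the spaces $a_i\otimes U_i$ span in each factor up to $H_k$, and they are independent in each later factor. Hence $C\otimes H_k\subseteq W$, and the sum is direct modulo $C\otimes H_k$. So $\dim W=Rn+\varphi_K(H_k)$, and equality holds in \eqref{eq:upper} for the minimum of $\Dt$. By Lemma \ref{lem:int}, this is also the minimum of $\Delta$. Since $\Delta(P)=0$, the last assertion follows.

2) Suppose that some invariant subspace has $e\geq1$ and $Km\leq Re$. Then the largest minimizer of $\varphi_K$ has the same two properties, and Lemma \ref{lem:int} gives a section that violates the assumption. So all factors have slope greater than $R/K$. By Lemma \ref{lem:max}, the sum is direct in every factor, and hence in every $H/H_k$.

Suppose that $C\otimes u\subseteq W$ for some nonzero $u\in U_i$, and let $k$ be minimal with $u\in H_k$. Directness in $H/H_k$ gives $W\cap(C\otimes H_k)=\sum_ja_j\otimes(U_j\cap H_k)$. Reduction modulo $H_{k-1}$ now contradicts Lemma \ref{lem:rank} for the factor $H_k/H_{k-1}$, because $K\geq l^4\geq(n+2)n^3$. Lemma \ref{lem:crit} completes the proof. \hfill$\square$

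\subsection{Proof of Theorem \ref{th:allK}}
1) This follows from \eqref{eq:upper}.

2) If $\delta_R\geq1$, take $L$ from Lemma \ref{lem:stat}. In the sum in \eqref{eq:stat}, the terms with $r<R$ are at most $e$. Those with $r\geq R$ are distinct elements of $[1,e-1]$. So $Km-Re\leq\binom e2$, contrary to the assumption. Hence $\delta_R=0$, and Lemma \ref{lem:crit} applies.

3) Let $j$ be the number of positive values among $\delta_0,\dots,\delta_{R-1}$. If $j\geq1$, take $L$ from Lemma \ref{lem:stat}. The assumption $Km\geq Re$ and \eqref{eq:stat} force $p\geq R$ and
\[
\binom{j+1}2\leq\sum_{r<R}\delta_r\leq\sum_{R\leq r<p}(e-\delta_r)\leq\binom{e-j+1}2.
\]
Thus $j\leq n/2$. So $s=R-\lfloor n/2\rfloor$ generic tangent spaces of the cone $X=\{a\otimes b:\ a\in C,\ b\in V\}$ are independent.

We now use \cite[Theorem 1.5]{MM}. It states that if an irreducible nondegenerate projective variety has a nondegenerate Gauss map, and $s$ generic tangent spaces of its cone are independent, then the variety is $(s-1)$-identifiable. The Gauss map of $X$ is nondegenerate, since $C\otimes b+a\otimes T_bV$ determines $b$ and $a$ up to scale. Finally, $s-1=R-\lfloor(l+1)/2\rfloor$. \hfill$\square$

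\section{Proof of Lemma \ref{lem:coord}}\label{app:B}
Directness is an open condition, so we may replace the pairs $(\CC b_i,T_i)$ by limits of such pairs, provided that the $b_i$ stay independent.

We also use a standard property of Wronskians (compare \cite{CM}). Let $\gamma(z)$ be a rational curve in $H$, and fix a vector $a$ and a subspace of $C\otimes H$. Modulo this subspace, the vectors $a\otimes\gamma(z),\dots,a\otimes\gamma^{(k-1)}(z)$ at a generic $z$ have the same rank as $a\otimes\gamma(z_1),\dots,a\otimes\gamma(z_k)$ at independent generic points. Both ranks equal the minimum of $k$ and the dimension spanned by the curve.

\textup{(i)} We show that $H$ has a basis with the following property: a space $U_i$ that occurs only once in the sum may be replaced by an arbitrary coordinate subspace of dimension $n$.

{\em Exponential polynomials.} Identify $\CC^N$ with the dual of the space of polynomials of degree less than $N$. Then $T_i$ annihilates exactly the multiples of $\prod_f(x-z_{if})^{d_f+2}$, whatever the coefficients $c_f$ are. Let $b_i$ tend to $(z_{i1}^t)_t$. Division by $\prod_i(x-z_{i1})$ identifies $H$ with the dual of the space of polynomials of degree less than $h$.

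Let $\gamma(z)\in H$ be evaluation at $z$. The space $U_i$ is spanned by jets of $\gamma$ at independent generic points, of total length $n$. We replace these jets by $n$ generic points of $\gamma$, and specialize those to any $n$ elements of a fixed basis $\gamma(w_1),\dots,\gamma(w_h)$.

{\em Rational functions.} If $p=q-1$, partial fractions show that the model is linearly equivalent to that of sums of $q$ exponentials. So let $j=q-p-1\geq1$. The tangent space at $c/Q$ consists of the sampled functions $f/Q^2$ with $\deg f\leq p+q$. Choose distinct sampling points $\tau_1,\dots,\tau_j$, and let $\mathbf e_\tau$ denote a coordinate vector. Take $Q=Q_1Q_2$, where $Q_2$ is generic of degree $p+1$ and
\[
Q_1(t)=\prod_{\nu=1}^j(t-\tau_\nu-\theta_\nu\eta),\qquad\eta\to0.
\]
The choice $f=\eta^2Q_1/(t-\tau_\nu-\theta_\nu\eta)$ gives a nonzero multiple of $\mathbf e_{\tau_\nu}$ in the limit, with an error $O(\eta^2)$ outside the points $\tau_1,\dots,\tau_j$. Next take $f=Q_1g$ with $\deg g\leq2p+1$, and cancel the entries of order $1/\eta$ using the previous vectors. The limit is $g/(Q_1Q_2^2)$ on the remaining sampling points. These $l$ vectors span the limit tangent space. The line $\CC b$ tends to a line in the span of the $\mathbf e_{\tau_\nu}$, which in turn tends to $\CC\mathbf e_{\tau_1}$ as $\theta_1\to0$.

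Give the $R$ sources distinct points $\tau_1$, and use the other $h$ coordinate vectors as the basis of $H$. Then $U_i$ is spanned by $j-1$ basis vectors of our choice, together with jets of length $2$, at the $p+1$ generic roots of $Q_2$, of the curve
\[
\gamma(z)=\Big(\frac1{Q_1(t)(t-z)}\Big)_t
\]
in the remaining coordinates. Replace the jets by $2p+2$ generic points. As $z\to t$, the direction of $\gamma(z)$ tends to $\mathbf e_t$. So any coordinate subspace of dimension $(j-1)+(2p+2)=n$ can be reached.

\textup{(ii)} In part 2 of the lemma, $U_1$ occurs twice. Keep it fixed during step (i). Then degenerate it to some coordinate subspace by rescaling the basis vectors. This rescaling preserves the other coordinate subspaces, and its limit does not depend on which ones were chosen.

When all $U_i$ are coordinate subspaces, the sum splits over the basis vectors. It is direct if each basis vector is used at most $k$ times in part 1, or at most $K$ times in part 2.

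For part 1, list each basis vector $k$ times in succession, and deal the first $sn$ entries cyclically to the $s$ sources. Since $k\leq s$, no source receives the same vector twice. For part 2, list the basis vectors in $U_1$ each $K-2$ times and the others each $K$ times. The list has $Kh-2n\geq(R-1)n$ entries, and $K\leq R-1$. Dealing $(R-1)n$ of them to the sources $2,\dots,R$ completes the proof. \hfill$\square$

\end{document}
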